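\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\E{\mathcal{E}}
\def\Re{\mathrm{Re}}
\def\dist{\mathrm{dist}}
\def\Per{\mathrm{Per}}
\newcommand{\av}[1]{[\![#1]\!]}

\begin{document}

\title{The geometric Cauchy problem for complete membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jensen, Musso and Nicolodi solved the geometric Cauchy problem for the membrane shape equation locally, along an analytic curvature line without umbilics. We prove a global theorem. For all values of the physical parameters, any smooth Cauchy data on a compact arc or a closed curve are limits of the data of complete solutions which stay arbitrarily close to the curve. Equality cannot be required in general. More generally, every conformal solution on a compact bordered Riemann surface is a uniform limit of complete ones. The proof uses a prolonged Dirac system and a nonlinear deformation of Riemann--Hilbert type.
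\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In the model of Canham \cite{Can}, Helfrich \cite{Hel} and Evans \cite{Ev}, a lipid bilayer at rest is a surface in $\R^3$ which is critical for a bending energy, under constraints on area and volume. Write $a,c$ for its principal curvatures, $H=(a+c)/2$ and $K=ac$. The equilibrium condition is the \emph{membrane shape equation} \cite{OYH}
\begin{equation}\label{shape}
2k\{\Delta H+2H(H^2-K)\}-(2\lambda+kc_0^2)H-2kc_0K+p=0.
\end{equation}
Here $k>0$ is the bending modulus, $c_0$ the spontaneous curvature, $\lambda$ the tension and $p$ the pressure. The case $c_0=\lambda=p=0$ is the Willmore equation. Since $a^2+c^2=4H^2-2K$, equation \eqref{shape} can be written as
\begin{equation}\label{eq}
\Delta H+(a^2+c^2)(H-H_*)=P(H),
\end{equation}
with $H_*=-c_0/2$ and $P(H)=2H^3+2c_0H^2+(\lambda/k+c_0^2/2)H-p/2k$. In what follows $H_*$ is any constant and $P:\R\to\R$ is any real analytic function.

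Let $J$ be an interval or a circle. \emph{Cauchy data} $(\alpha,\nu,h,h^W)$ on $J$ consist of a regular curve $\alpha:J\to\R^3$, a unit normal field $\nu$ along $\alpha$, and two real functions. Put $W=\nu\times\alpha'/|\alpha'|$. An immersion $f:\Sigma\to\R^3$ with unit normal $n$ has these data along a curve $J\to\Sigma$ if, on that curve,
\[
f=\alpha,\qquad n=\nu,\qquad H=h,\qquad dH(W)=h^W.
\]

Jensen, Musso and Nicolodi \cite[Theorem 1]{JMN} considered the equations $\Delta H=\Phi(a,c)$, with $\Phi$ analytic and symmetric. They proved that analytic data determine a unique solution near the curve, provided that $\alpha$ has nowhere zero curvature, is a curvature line, and meets no umbilic. The purpose of this paper is to pass from germs to \emph{complete} surfaces, that is, to immersions whose induced metric is complete.

\begin{thm}\label{main}
Let $(\alpha,\nu,h,h^W)$ be smooth Cauchy data on $J$.
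\begin{enumerate}
\item Suppose that $J$ is an open interval or a circle and that the data are analytic. Then $\Delta H=\Phi(a,c)$ has an analytic solution with these data, defined near $J\times\{0\}\subset J\times\R$. Near the curve it is the only smooth solution, up to reparametrization.
\item Suppose that $J$ is a compact interval or a circle, and let $m\ge0$ and $\varepsilon>0$. Then \eqref{eq} has a complete analytic solution $f:\Sigma\to\R^3$, with $\Sigma\supset J$ an open disc or annulus, such that:
\begin{enumerate}
\item the data of $f$ along $J$ are $\varepsilon$-close to $(\alpha,\nu,h,h^W)$ in $C^m(J)$;
\item $f(\Sigma)$ lies in the $\varepsilon$-neighborhood of $\alpha(J)$;
\item the mean curvature of $f$ is bounded.
\end{enumerate}
\item On a compact interval, the analytic data which belong to no complete solution of \eqref{eq} are dense in the $C^\infty$ topology.
\end{enumerate}
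\end{thm}

Thus the approximation in (2) cannot be replaced by equality. Part (2) is deduced from the following theorem, which holds for every genus and any number of boundary curves.

\begin{thm}\label{CY}
Let $M$ be a compact bordered Riemann surface, with interior $M^\circ$, and let $f_0$ be a conformal immersion which solves \eqref{eq} near $M$. Let $L\subset M^\circ$ be compact, $m\geq0$ and $\varepsilon>0$. Then there is a continuous map $f:M\to\R^3$ with
\[
\sup_M|f-f_0|<\varepsilon,\qquad \|f-f_0\|_{C^m(L)}<\varepsilon,
\]
whose restriction to $M^\circ$ is a complete conformal analytic solution of \eqref{eq} with bounded mean curvature.
\end{thm}

Part (1) of Theorem \ref{main} contains the theorem of \cite{JMN} (see Section \ref{s:ex}). It is a routine application of the Cauchy--Kovalevskaya theorem, which Palmer and P\'ampano \cite{PP} have already used for uniqueness questions about \eqref{shape}. For Willmore surfaces, Brander and Wang \cite{BW} solved the Bj\"orling problem by loop groups, with umbilics allowed; for constant and prescribed mean curvature see \cite{BD,Bu}. None of these results provides complete solutions for general data. The contribution of this paper is part (2), together with Theorem \ref{CY}.

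The model for Theorem \ref{CY} is the Calabi--Yau theory of minimal surfaces. Nadirashvili \cite{Na} constructed a complete bounded minimal disc, and Alarc\'on, Ferrer and Mart\'in \cite{AFM} proved density theorems for complete minimal surfaces. Alarc\'on and Forstneri\v c \cite{AF} fixed the conformal structure by a Riemann--Hilbert method. Uniform approximation on a bordered Riemann surface is due to Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL}, and an equivariant version has just appeared \cite{AF26}. These last two works treat minimal surfaces only, through their holomorphic Weierstrass data; \cite{ADFL} also makes the boundary curves embedded, which is not attempted here. A nonplanar minimal surface solves \eqref{shape} only if $c_0=p=0$. To our knowledge Theorem \ref{CY} is new for every choice of the parameters, including the Willmore case. So is its analogue for nonzero constant mean curvature in $\R^3$, Theorem \ref{cmc}.

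We borrow two ideas from that theory: Nadirashvili's use of Pythagoras' theorem, and the addition of a spinor of size $\sqrt N|\zeta|^N$ near the boundary $|\zeta|=1$, as in \cite{AF,ADFL}. In our setting this addition destroys the equation, and the curvature it creates is unbounded as $N\to\infty$. To restore the equation, we regard $H-H_*$ as the normal speed of a conformal variation of the surface. This turns \eqref{eq} into a first order system for two spinors. We solve the system with weighted Cauchy kernels, in the spirit of Berndtsson and Andersson \cite{BA}. The essential point is that the admissible size of the deformation does not depend on the curvature of the surface being deformed.

Section \ref{s:back} fixes notation and states the classical results we use. Section \ref{s:sys} derives the first order system, and Section \ref{s:lin} shows that its linearization is onto. Section \ref{s:def} contains the deformation. The two theorems are proved in Section \ref{s:proof}, and Section \ref{s:ex} gives examples.

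\section{Background material}\label{s:back}

\subsection{Variations}
We use the convention $\Delta f=2Hn$, and write $\J=\Delta+a^2+c^2$ for the Jacobi operator. If $V=un+df(T)$ is a vector field along an immersion $f$, then
\begin{equation}\label{var}
H_V:=\frac{d}{ds}\Big|_{s=0}H(f+sV)=\tfrac12\J u+dH(T).
\end{equation}

\subsection{The spinor representation}
We follow \cite{KS,Ta}. For $\psi,\chi\in\C^2$ put
\[
\phi(\psi)=\big(\psi_1^2-\psi_2^2,\ i(\psi_1^2+\psi_2^2),\ 2\psi_1\psi_2\big),\qquad \psi^*=(\bar\psi_2,-\bar\psi_1),
\]
and $B(\psi,\chi)=\frac{d}{ds}\big|_{s=0}\phi(\psi+s\chi)$. A dot between vectors denotes the complex bilinear scalar product. For $\psi\ne0$ the following facts are elementary.
\begin{itemize}
\item The vectors $\Re\,\phi(\psi)$ and $\Re(i\phi(\psi))$ are orthogonal and have length $|\psi|^2$. Their normalized cross product $n(\psi)$ satisfies $B(\psi,\psi^*)=2|\psi|^2n(\psi)$.
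\item $B(\psi,\cdot)$ is an isomorphism of $\C^2$ onto $\{\zeta\in\C^3:\zeta\cdot\phi(\psi)=0\}$.
\item The map $n$ induces a diffeomorphism $\C P^1\to S^2$, and
\begin{equation}\label{dn}
|dn|=2|\det(\psi,d\psi)|/|\psi|^2.
\end{equation}
\end{itemize}
A conformal immersion $f$ of a Riemann surface determines a holomorphic square root $S$ of the canonical bundle and a nowhere zero section $\psi$ of $S\oplus S$ such that $2f_z=\phi(\psi)$. Its metric is $|\psi|^4|dz|^2$ and its normal is $n(\psi)$. The identity $\Delta f=2Hn$ is then equivalent to the Dirac equation $\psi_{\bar z}=\frac12H|\psi|^2\psi^*$.

\subsection{Bordered Riemann surfaces}\label{ss:bord}
A compact bordered Riemann surface $M$ is a compact connected domain with nonempty analytic boundary in a Riemann surface. Each boundary curve has a \emph{collar} with a holomorphic coordinate $z=x+iy\in\C/2\pi\Z$, $|y|<2y_1$, in which $M=\{y\le0\}$. The number $y_1>0$ can be taken as small as we like, and all constructions are made in all the collars at once. Put
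\[
\mathcal R=M\cup\{y<2y_1\},\qquad M'=M\cup\{y\le y_1\},\qquad M_0=M\setminus\{y>-y_1\}.
\]
In a collar, sections of $S$ are periodic or antiperiodic functions of $x$.

Fix $p_0\in M_0$. Choose paths $\gamma_p$ from $p_0$ to the points $p\in M'$, of bounded length and depending piecewise continuously on $p$, as follows. If $p\in M_0$, the path stays in $M_0$. If $p=x+iy\notin M_0$, it runs in $M_0$ to $x-iy_1$ and then vertically to $p$. Fix also loops in $M_0$ forming a basis of $H_1(M,\Z)$. \emph{Periods} are integrals over these loops.

\subsection{Elliptic equations}
Besides the standard interior estimates, we use two theorems.
\begin{itemize}
\item (Morrey \cite{Mo}) Smooth solutions of analytic elliptic equations are analytic.
\item (Malgrange \cite{Ma}) On a connected noncompact analytic manifold, a linear elliptic operator with analytic coefficients, acting between analytic vector bundles of equal rank, is surjective on smooth sections.
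\end{itemize}
Isothermal coordinates of an analytic metric are analytic. Hence smooth conformal solutions of \eqref{eq} are analytic maps.

\begin{lemma}\label{l:tan}
Let $f:\mathcal R\to\R^3$ be a conformal immersion and $q\,dz^2$ a smooth quadratic differential. Then there is a smooth vector field $Y$ with $(df(Y))_z\cdot f_z=q$.
\end{lemma}

\begin{proof}
If $Y=\tau\partial_z+\bar\tau\partial_{\bar z}$, the left side is $\overline{\tau_{\bar z}}\,|f_z|^2$. Apply Malgrange's theorem to $\bar\partial$.
\end{proof}

\section{The Dirac system of lipid bilayer membranes}\label{s:sys}

\subsection{Solution pairs}
For an immersion $f$ and a field $V=un+df(T)$, put
\[
e_1=H-u-H_*,\qquad e_2=H_V-du(T)-\tfrac12P(u+H_*).
\]
By \eqref{var},
\begin{equation}\label{e2}
e_2=\tfrac12\big(\J u-P(u+H_*)\big)+de_1(T).
\end{equation}
So $e_1=e_2=0$ if and only if $f$ solves \eqref{eq} and $u=H-H_*$.

\begin{defn}
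A \emph{solution pair} is a smooth pair $(f,V)$ such that $f$ is a conformal immersion, $V_z\cdot f_z=0$, and $e_1=e_2=0$.
\end{defn}

By Lemma \ref{l:tan}, every conformal solution $f$ on $\mathcal R$ belongs to a solution pair. The condition $V_z\cdot f_z=0$ means that $2V_z=B(\psi,\chi)$ for a unique section $\chi$ of $S\oplus S$.

\subsection{Prolongation}
Now let $\psi\neq0$, $\chi$ and $V$ be arbitrary. Put
\[
\theta=\Re(\phi(\psi)dz),\qquad \eta=\Re(B(\psi,\chi)dz),\qquad n=n(\psi),\qquad u=V\cdot n,
\]
and define the tangent field $T$ by $\theta(T)=V-un$. Introduce the real quantities
\begin{align*}
U&=\tfrac12(u+H_*)|\psi|^2,\\
U_1&=\tfrac12\big(\tfrac12P(u+H_*)+\eta(T)\cdot n+V\cdot dn(T)\big)|\psi|^2+(u+H_*)\Re\langle\psi,\chi\rangle.
\end{align*}
Our system, which is independent of the holomorphic coordinate, is
\begin{equation}\label{sys}
(\psi_{\bar z},\chi_{\bar z})=\N=(\N_1,\N_2):=\big(U\psi^*,\ U\chi^*+U_1\psi^*\big).
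\end{equation}
The expression $\N_1$ is a smooth function of $(\psi,V)$. The expression $\N_2$ is affine in $\nabla\psi$, with coefficients which are smooth functions of $(\psi,\chi,V)$. In any coordinate, $|T|\le|V|/|\psi|^2$. Hence, where $|V|\le Q+1$,
\begin{equation}\label{Nbound}
|\N_1|\le C|\psi|^3,\qquad |\N_2|\le C\big(|\psi|^3+|\psi|^2|\chi|+|\psi||\nabla n|\big),
\end{equation}
with $C$ depending only on $Q$, $H_*$ and $P$.

\begin{lemma}\label{l:id}
If $df=\theta$ and $dV=\eta$, all data being smooth, then
\begin{equation}\label{id}
(\psi_{\bar z},\chi_{\bar z})-\N=(s_1\psi^*,\ s_1\chi^*+s_2\psi^*),
\end{equation}
where $s_1=\frac12e_1|\psi|^2$ and $s_2=\frac12e_2|\psi|^2+e_1\Re\langle\psi,\chi\rangle$. If the data depend smoothly on a parameter $r$ and the hypotheses hold up to $O(r^2)$, then \eqref{id} holds up to $O(r^2)$.
\end{lemma}

\begin{proof}
Put $f^s=f+sV$ and $\psi^s=\psi+s\chi$, and compute modulo the ideal generated by $r^2$ and $s^2$. We have $2f^s_z\equiv\phi(\psi^s)$. So the metric and the normal of $f^s$ are congruent to $|\psi^s|^4|dz|^2$ and $n(\psi^s)$. The identity $\Delta f^s=2H(f^s)n$ becomes
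\[
2B(\psi^s,\psi^s_{\bar z})\equiv H(f^s)|\psi^s|^2B(\psi^s,(\psi^s)^*).
\]
As $B(\psi^s,\cdot)$ is injective, $\psi^s_{\bar z}\equiv\frac12H(f^s)|\psi^s|^2(\psi^s)^*$. Take the coefficients of $1$ and $s$, and subtract $\N$, using $du(T)=dV(T)\cdot n+V\cdot dn(T)$.
\end{proof}

\subsection{Periods}
Let $(f_0,V_0)$ be a solution pair on $\mathcal R$, with spinors $\psi_0,\chi_0$. Consider the real Banach spaces
\[
\mathbb X=W^{1,4}(M',S^{\oplus4})\times\R^3,\qquad \mathbb Y=L^4\times\R^{6\ell}.
\]
Here $\ell$ is the first Betti number of $M$, and $L^4$ refers to $S^{\oplus4}$-valued $(0,1)$-forms on $M'$. To $\Psi=(\psi,\chi,v)\in\mathbb X$ we attach the bounded function
\[
V[\Psi](p)=v+\int_{\gamma_p}\eta.
\]
Let $\N(\Psi)$ be computed with $V=V[\Psi]$, and let $\Per(\Psi)$ be the vector of periods of $\theta$ and $\eta$. Put
\[
F(\Psi)=\big((\psi_{\bar z},\chi_{\bar z})-\N(\Psi),\ \Per(\Psi)\big)\in\mathbb Y.
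\]
Since $W^{1,4}\subset C^0$, the map $F$ is smooth near $\Psi_0=(\psi_0,\chi_0,V_0(p_0))$. By Lemma \ref{l:id}, $F(\Psi_0)=0$.

\begin{lemma}\label{l:zero}
Let $0<y_2\le y_1$. Suppose that $\Psi$ is of class $W^{1,4}$ on $M\cup\{y\le y_2\}$, with $\psi$ nowhere zero and $F(\Psi)=0$ there. Then $f(p)=f_0(p_0)+\int_{\gamma_p}\theta$ and $V[\Psi]$ form a solution pair in the interior of this set.
\end{lemma}

\begin{proof}
The vector $B(\psi,\psi^*)$ is real for every $\psi$, and hence so is its derivative $B(\chi,\psi^*)+B(\psi,\chi^*)$. By \eqref{sys}, the $\bar z$-derivatives of $\phi(\psi)$ and $B(\psi,\chi)$ are therefore real. This says that $\theta$ and $\eta$ are closed. Their periods vanish, so $df=\theta$ and $dV=\eta$.

Now $\N_1\in C^{0,1/2}$, so $\psi\in C^{1,1/2}$. Then $\N_2\in C^{0,1/2}$, so $\chi\in C^{1,1/2}$. Continuing in this way, all the data are smooth. Lemma \ref{l:id} gives $e_1=e_2=0$.
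\end{proof}

\section{Linearization}\label{s:lin}

\begin{prop}\label{p:lin}
The differential $\mathcal L=DF(\Psi_0):\mathbb X\to\mathbb Y$ has a bounded linear right inverse $G$.
\end{prop}

\begin{proof}
\emph{Step 1: the range is closed.} The inclusion $W^{1,4}\subset C^0$ is compact. So, up to a compact operator, $\mathcal L$ is
\[
(\dot\psi,\dot\chi,\dot v)\mapsto(\dot\psi_{\bar z},\ \dot\chi_{\bar z}-\Gamma\nabla\dot\psi,\ 0),
\]
with $\Gamma$ a smooth bundle map. The bundle $S$ is holomorphically trivial on $\mathcal R$, so $\bar\partial:W^{1,4}(M')\to L^4(M')$ has a bounded right inverse. Hence there is a bounded $G_0$ such that $\mathcal LG_0$ is the identity plus a compact operator. It follows that the range of $\mathcal L$ is closed and of finite codimension, and that it suffices to prove that the range is dense.

\emph{Step 2: scalar sources.} Let $\Pi\subset L^4$ consist of the pairs $(s_1\psi_0^*,\ s_1\chi_0^*+s_2\psi_0^*)$ with $s_1,s_2$ real. We show that the range contains $\Pi\times\{0\}$.

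Let $\dot f,\dot V:\mathcal R\to\R^3$ be smooth and satisfy
\begin{equation}\label{adm}
\dot f_z\cdot f_{0,z}=0,\qquad \dot V_z\cdot f_{0,z}+V_{0,z}\cdot\dot f_z=0.
\end{equation}
Then there are $\dot\psi,\dot\chi$ with
\[
2\dot f_z=B(\psi_0,\dot\psi),\qquad 2\dot V_z=B(\psi_0,\dot\chi)+B(\dot\psi,\chi_0).
\]
For the second equation, note that differentiating $B(\psi,\chi_0)\cdot\phi(\psi)=0$ gives $B(\dot\psi,\chi_0)\cdot\phi(\psi_0)=-4V_{0,z}\cdot\dot f_z$. Apply Lemma \ref{l:id} to $f_0+r\dot f$, $V_0+r\dot V$, $\psi_0+r\dot\psi$, $\chi_0+r\dot\chi$. It shows that $\mathcal L(\dot\psi,\dot\chi,\dot V(p_0))$ is the element of $\Pi\times\{0\}$ with
\[
s_1=\tfrac12\dot e_1|\psi_0|^2,\qquad s_2=\tfrac12\dot e_2|\psi_0|^2+\dot e_1\Re\langle\psi_0,\chi_0\rangle.
\]
Since the range is closed, it is enough to realize arbitrary smooth $\dot e_1,\dot e_2$.

Write $\dot f=wn_0+df_0(Y)$. Let $\dot u$ be the variation of $u=V\cdot n$, and put $w_1=\dot u-du_0(Y)$. The expressions $e_1$ and $\J u-P(u+H_*)$ depend only on $(f,u)$, commute with reparametrizations, and vanish at $(f_0,u_0)$. So \eqref{var} and \eqref{e2} give
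\[
\dot e_1=\tfrac12\J w-w_1,\qquad
2\dot e_2=(\J-P'(H_0))w_1+\mathcal Dw+2\,d\dot e_1(T_0),
\]
where $\mathcal D$ is a differential operator of order at most two with analytic coefficients. Eliminating $w_1$ leaves one equation for $w$, with analytic coefficients and principal part $\frac12\Delta^2$. Solve it on $\mathcal R$ by Malgrange's theorem; this also determines $w_1$. Choose $Y$ by Lemma \ref{l:tan} so that the first condition in \eqref{adm} holds. The value of $w_1$ now determines $\dot V\cdot n_0$. Finally, choose the tangential part of $\dot V$ by Lemma \ref{l:tan} so that the second condition holds.

\emph{Step 3: periods.} Take smooth closed $\R^3$-valued forms on $\mathcal R$ with prescribed periods, and write them locally as $d\dot f$ and $d\dot V$. The conditions \eqref{adm} involve only these differentials. By Lemma \ref{l:tan}, we can achieve them by adding exact forms. Define $\dot\psi,\dot\chi$ as above. Locally, the computation of Step 2 applies, except that the variation of $V[\Psi]$ differs from $\dot V$ by a bounded function. Since $V$ enters $\N$ only through the real coefficients $U,U_1$, the first component of $\mathcal L(\dot\psi,\dot\chi,0)$ still lies in $\Pi$. Its second component is the prescribed vector of periods. Thus the range contains $\Pi\times\R^{6\ell}$.

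\emph{Step 4: general sources.} Let $g',g''$ be smooth on $\mathcal R$, and evaluate $U,U_1$ at $\Psi_0$. The coefficient $U=\frac12H_0|\psi_0|^2$ is analytic. By Malgrange's theorem we can solve, one after the other,
\[
\dot\psi_{\bar z}-U\dot\psi^*=g',\qquad \dot\chi_{\bar z}-U\dot\chi^*=g''+U_1\dot\psi^*.
\]
Then $\mathcal L(\dot\psi,\dot\chi,0)$ is congruent to $(g',g'',0)$ modulo $\Pi\times\R^{6\ell}$. So the range is dense.
\end{proof}

\section{Deformation near the boundary}\label{s:def}

The next proposition increases the intrinsic radius by an amount of order $\delta$, while the square of the extrinsic displacement grows only by an amount of order $\delta^2$.

\begin{prop}\label{p:def}
For every $Q>0$ there are $\delta_*\in(0,1)$ and $C_*>0$, depending only on $Q$, $H_*$ and $P$, with the following property. Let $(f_0,V_0)$ be a solution pair near $M$ with $|V_0|\le Q$ on $M$, and let $p_0\in M^\circ$. Let $f_*:M\to\R^3$ be continuous, with $|f_0-f_*|\le d$ on $M$, and let $0<\delta\le\delta_*$. Then there are solution pairs $(f_N,V_N)$, each defined near $M$, which converge to $(f_0,V_0)$ smoothly on compact subsets of $M^\circ$, and which satisfy, for large $N$,
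\begin{enumerate}
\item[(i)] $|V_N-V_0|\le C_*\delta^2$ on $M$;
\item[(ii)] $|f_N-f_*|\le\sqrt{d^2+\delta^2}+C_*\delta^2$ on $M$;
\item[(iii)] $\dist_{f_N}(p_0,\partial M)\ge\dist_{f_0}(p_0,\partial M)+\delta/10$.
\end{enumerate}
\end{prop}

The proof occupies this section. Take the collars so thin that the pair is defined on $\mathcal R$ and $p_0\in M_0$. The letter $C$ denotes constants depending only on $Q,H_*,P$. The symbols $O$ and $o$ refer to $N\to\infty$ through the integers. They may depend on all the other data, but they are uniform in the point and in the unknown $\xi$ introduced below.

\subsection{A weighted Cauchy kernel}
For a function $g$ on $\C$ put
\[
\av g(z)=\Big(N^2\int_{|\zeta-z|<1/N}|g|^4\Big)^{1/4}.
\]
For $0<s_1<s_2$ define
\[
\mathsf k(z)=\frac1{\pi z}\cdot\frac1{s_2-s_1}\int_{s_1}^{s_2}e^{-isz}ds,\qquad \mathsf k_N(z)=N\mathsf k(Nz).
\]
The second factor of $\mathsf k$ is entire and equals $1$ at the origin. So $\mathsf k_N$ is a fundamental solution of $\partial_{\bar z}$.

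\begin{lemma}\label{l:ker}
Let $0<s_1<s_2<r$, $t_0\in\R$ and $\tau=Ny-t_0$. If $\av g\le N\min(1,e^{r\tau})$, then $b=\mathsf k_N*g$ satisfies $b_{\bar z}=g$ and
\[
|b|+N^{-1}\av{\nabla b}\le C\max(e^{s_1\tau},e^{s_2\tau}),
\]
with $C$ depending only on $s_1,s_2,r$. If $g$ is periodic or antiperiodic in $x$, so is $b$.
\end{lemma}

\begin{proof}
After scaling and translating, $N=1$ and $t_0=0$. We have
\[
|\mathsf k(z)|\le C\,\frac{e^{s_1y}+e^{s_2y}}{|z|(1+|z|)}.
\]
So the $L^{4/3}$ norm of $\mathsf k$ on the unit square centered at $l+ij$, where $l,j\in\Z$, is at most $C(e^{s_1j}+e^{s_2j})/(1+l^2)$. Apply H\"older's inequality on each square and sum over $l$. This gives
\[
|b(z)|\le C\sum_{s\in\{s_1,s_2\}}e^{sy}\sum_{j\in\Z}e^{-s(y-j)}\min(1,e^{r(y-j)}).
\]
The inner sums are bounded because $0<s<r$. The bound for $\nabla b$ follows from the interior $L^4$ estimate for $\partial_{\bar z}$.
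\end{proof}

\subsection{The leading term}
The set $\{(p,s\,n_0(p)):p\in\partial M,\ s\in\R\}$ has codimension two in $\partial M\times\R^3$. By general position there is a smooth map $\mathbf q:\partial M\to\R^3$ with
\[
|\mathbf q-(f_0-f_*)|\le\delta^2,\qquad \mathbf q\times n_0\ne0.
\]
Principal circle bundles over a circle are trivial. So there is a smooth section $\sigma(x)$ of $S\oplus S$ along $\partial M$ with
\[
|\sigma|^2=\delta,\qquad n(\sigma)=\mathbf q/|\mathbf q|.
\]
As $n(\sigma)\ne n_0$, the spinors $\sigma(x)$ and $\psi_0(x+iy)$ are linearly independent for small $|y|$.

Put $M_N=M\cup\{y\le1/N\}$. In the collars write
\[
t=Ny,\qquad \rho=\sqrt N\,e^{t},
\]
and set $\rho=0$ on $M_0$. Let $\beta(y)\in[0,1]$ be a smooth function equal to $0$ for $y\le-2y_1/3$ and to $1$ for $y\ge-y_1/3$. Define
\[
\Lambda=\beta(y)\sqrt N\,e^{-iNz}\sigma(x).
\]
Then $|\Lambda|=\beta\delta^{1/2}\rho$ and $\Lambda_{\bar z}=O(\rho)$. By the linear independence above,
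\begin{equation}\label{nonzero}
|\psi_0+\Lambda|\asymp1+\rho\quad\text{on }M_N,
\end{equation}
with constants independent of $N$.

We use the following strips in $M_N$:
\[
Z=\{\rho\ge N^{-1}\},\quad Z_1=\{\rho\ge N^{1/24}\},\quad Z_2=\{\rho\ge N^{2/7}\},\quad Z_3=Z\setminus Z_2.
\]
The strip $Z$ has width $O(N^{-1}\log N)$, and $\beta=1$ on it for large $N$. To $Z_1,Z_2,Z_3$ we attach the weights
\[
m_1=\delta^{3/2}N^{3/2}e^{3t},\qquad m_2=\delta^{3/2}N^{3/2}e^{2t},\qquad m_3=N\min(1,\rho^{1/2}).
\]
We write ``$g\preceq m$ on $Z_j$'' if $\av{g\,1_{Z_j}}\le m$. All our weights change by a bounded factor over distances $1/N$. So pointwise bounds on $Z_j$ imply bounds of this kind, up to a factor $C$.

\subsection{The fixed point problem}
Let $A_1,A_2\ge1$ be constants to be chosen, and let $A_3=\log N$. Let $\mathcal K$ be the set of all $\xi=(g_0,g_1,g_2,g_3)$ such that
\[
\|g_0\|_{\mathbb Y}\le N^{-1/10},\qquad \operatorname{supp}g_j\subset\overline{Z_j},\quad \av{g_j}\le A_jm_j\quad(j=1,2,3).
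\]
Here $g_1,g_2,g_3$ are $\C^2$-valued $L^4$ functions in the collars, with the same periodicity as $\psi_0$. The set $\mathcal K$ is convex and weakly compact, and its weak topology is metrizable.

Put $b_j=\mathsf k_N*g_j$ for $j=1,2,3$, where $(s_1,s_2)$ is $(\frac52,\frac{11}4)$, $(\frac32,\frac74)$, $(\frac14,\frac13)$ respectively. Apply Lemma \ref{l:ker}, with $r=3,2,\frac12$ and with $e^\tau=e^t,e^t,\rho$ respectively. Since $t\le1$ on $M_N$, we get there
\begin{equation}\label{b}
\begin{aligned}
|b_1|+N^{-1}\av{\nabla b_1}&\le CA_1\delta^{3/2}\rho\,e^{3t/2}=CA_1\delta^{3/2}N^{-3/4}\rho^{5/2},\\
|b_2|&\le CA_2\delta^{3/2}\rho\,e^{t/2},\\
|b_3|&\le C\max(\rho^{1/4},\rho^{1/3})\log N.
\end{aligned}
\end{equation}
With $G$ as in Proposition \ref{p:lin}, define on $M_N$
\[
\tilde\Psi=(\tilde\psi,\tilde\chi,\tilde v)=\Psi_0+Gg_0,\qquad
\Psi=(\psi,\chi,\tilde v)=\tilde\Psi+\big(\Lambda+\beta b_1,\ \beta(b_2+b_3),\ 0\big).
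\]
Note that $\tilde\Psi-\Psi_0$ is $O(N^{-1/10})$ in $\mathbb X$, and hence uniformly.

Suppose that $A_1\delta$ is small enough for \eqref{b} to give $|b_1|\le\frac14\delta^{1/2}\rho$. Then, for large $N$,
\begin{equation}\label{psi1}
\tfrac12\delta^{1/2}\rho\le|\psi|\le2\delta^{1/2}\rho\quad\text{on }Z_1.
\end{equation}
Outside $Z_2$ we have $b_1=O(N^{-1/28})$. By \eqref{nonzero},
\begin{equation}\label{psi2}
\psi=\psi_0+\Lambda+o(1),\qquad|\psi|\asymp1+\rho\quad\text{on }M_N\setminus Z_2.
\end{equation}
In particular $\psi$ has no zeros, and $F(\Psi)$ is defined on $M_N$.

Next we estimate $V=V[\Psi]$. By \eqref{b},
\[
|B(\psi,\chi)-B(\tilde\psi,\tilde\chi)|\le CA_2\delta^2\rho^2e^{t/2}+O\big((\rho^{1/4}+\rho^{4/3})\log N\big),
\]
and the left side vanishes on $M_0$. Integrate along the vertical part of $\gamma_p$, using $\int\rho^s\,dy=\rho^s/sN$. We obtain
\begin{equation}\label{V}
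|V-V_0|\le CA_2\delta^2+o(1)\ \text{ on }M_N,\qquad V-V[\tilde\Psi]=O(N^{-1})\ \text{ outside }Z.
\end{equation}
If $A_2\delta^2$ is small and $N$ is large, then $|V|\le Q+1$ on $M_N$, and \eqref{Nbound} applies.

Define on $M_N$
\[
\E=(\E_1,\E_2,\E_{\Per})=g_0+(g_1,g_2+g_3,0)-F(\Psi).
\]
Since $\mathcal LGg_0=g_0$ and $(b_j)_{\bar z}=g_j$,
\begin{equation}\label{E}
(\E_1,\E_2)=\N(\Psi)-\N(\Psi_0)-D\N(\Psi_0)Gg_0-(\Lambda_{\bar z},0)-\beta_{\bar z}\,(b_1,b_2+b_3).
\end{equation}
The last term vanishes on $Z$ and is exponentially small. The term $D\N(\Psi_0)Gg_0$ is bounded in $L^4$, so it is $\preceq O(N^{1/2})$ on each strip; its first component is uniformly bounded. Put
\begin{gather*}
\hat g_1=\E_11_{Z_1},\qquad\hat g_2=\E_21_{Z_2},\qquad\hat g_3=\E_21_{Z_3},\\
\hat g_0=\big(\E_11_{M_N\setminus Z_1},\ \E_21_{M_N\setminus Z},\ \E_{\Per}\big).
\end{gather*}
If $\xi$ is a fixed point of the map $\xi\mapsto\hat\xi=(\hat g_0,\dots,\hat g_3)$, then $F(\Psi)=0$ on $M_N$.

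\subsection{The estimates}
We show that $\hat\xi\in\mathcal K$. On $Z$ write $\psi=\Lambda+\omega$, where $\omega=\tilde\psi+b_1$. We have $\Lambda_x=-iN\Lambda+O(\rho)$ and $\Lambda_y=N\Lambda$, and also $\det(\psi,\Lambda)=\det(\omega,\Lambda)$. So \eqref{dn} gives
\begin{equation}\label{gauss}
|\psi||\nabla n|\le CN|\omega|\,\frac{|\Lambda|}{|\psi|}+C|\nabla\omega|+O(\rho).
\end{equation}
Moreover $\nabla\tilde\psi\preceq O(N^{1/2})$ on each strip.

\emph{The strip $Z_1$.} Here $m_1=\delta^{3/2}\rho^3$ and $\rho\ge N^{1/24}$. By \eqref{Nbound}, \eqref{psi1} and \eqref{E}, $|\E_1|\le Cm_1+O(\rho)$. Hence
\[
\av{\hat g_1}\le(C_1+o(1))m_1,
\]
where $C_1$ depends only on $Q,H_*,P$.

\emph{The strip $Z_2$.} Here $m_2=\delta^{3/2}N^{1/2}\rho^2\ge\delta^{3/2}N^{15/14}$, so any term $O(N)$ is $o(m_2)$. By \eqref{b} and \eqref{psi1},
\[
|\psi|^3\le Cm_2,\qquad|\psi|^2|\chi|\le(CA_2\delta+o(1))m_2.
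\]
As $|\Lambda|\le2|\psi|$, formulas \eqref{b} and \eqref{gauss} give $|\psi||\nabla n|\preceq(CA_1+o(1))m_2$. Hence
\[
\av{\hat g_2}\le C_2\big(1+A_1+A_2\delta+o(1)\big)m_2,
\]
where $C_2\ge1$ depends only on $Q,H_*,P$.

We now set $A_1=C_1+1$ and $A_2=C_2(3+A_1)$. We choose $\delta_*\le1/A_2$ so that the two smallness conditions imposed above hold for $\delta\le\delta_*$. These three numbers depend only on $Q,H_*,P$. For large $N$, both $\hat g_1$ and $\hat g_2$ satisfy the required bounds.

\emph{The strip $Z_3$.} Here $N^{-1}\le\rho<N^{2/7}$, so $m_3\ge N^{1/2}$. By \eqref{b} and \eqref{psi2},
\[
|\psi|^3+|\psi|^2|\chi|=O\big((1+\rho)^3\log N\big)=O(m_3).
\]
Also $\omega=O(1)$ and $|\Lambda|/|\psi|=O(\min(1,\rho))$, while
\[
\av{\nabla b_1}=O(N^{1/4}\rho^{5/2})=O(N\min(1,\rho)).
\]
So \eqref{gauss} gives $|\psi||\nabla n|\preceq O(m_3)$. Hence $\av{\hat g_3}=O(m_3)$, which is at most $A_3m_3$ for large $N$.

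\emph{The remainder.} On $Z\setminus Z_1$ we have $\E_1=O(N^{1/8})$. This set has area $O(N^{-1}\log N)$, so it contributes $O(N^{-1/8}\log N)$ to $\|\hat g_0\|$.

Outside $Z$, formulas \eqref{b} and \eqref{V} show that $(\psi,\chi,V)$ differs from $(\tilde\psi,\tilde\chi,V[\tilde\Psi])$ by $O(N^{-1/4}\log N)$, uniformly. There $\nabla(\psi-\tilde\psi)\preceq O(N\rho)$, so this gradient has $L^4$ norm $O(N^{-1/4})$ on $M_N\setminus Z$. Since $\N$ is affine in $\nabla\psi$,
\[
\|\N(\Psi)-\N(\tilde\Psi)\|_{L^4(M_N\setminus Z)}=O(N^{-1/4}\log N).
\]
By Taylor's formula, $\N(\tilde\Psi)-\N(\Psi_0)-D\N(\Psi_0)Gg_0=O(N^{-1/5})$ in $L^4$. In the same way $\E_{\Per}=O(N^{-1/5})$, because $\Psi=\tilde\Psi$ on $M_0$. Finally $\Lambda_{\bar z}=O(N^{-1})$ outside $Z$. Altogether
\[
\|\hat g_0\|_{\mathbb Y}=O(N^{-1/8}\log N)\le N^{-1/10}\quad\text{for large }N.
\]

Thus $\xi\mapsto\hat\xi$ maps $\mathcal K$ into itself. It is weakly continuous. Indeed, if $\xi_j\to\xi$ weakly, then $\Psi_j\to\Psi$ weakly in $W^{1,4}(M_N)$, and hence uniformly. So $V[\Psi_j]$ and the periods converge, and $\N(\Psi_j)\to\N(\Psi)$ weakly, again because $\N$ is affine in $\nabla\psi$. The Schauder--Tychonoff theorem provides a fixed point. By Lemma \ref{l:zero}, it yields a solution pair $(f_N,V_N)$ in the interior of $M_N$, which is a neighborhood of $M$.

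\subsection{The geometry of the deformed surface}
Outside $Z$, the data $\psi,\chi,V_N,f_N$ are within $o(1)$ of $\psi_0,\chi_0,V_0,f_0$. Interior estimates, applied as in Lemma \ref{l:zero}, give smooth convergence on compact subsets of $M^\circ$. Assertion (i) follows from \eqref{V}.

To prove (ii), note that \eqref{b} gives
\[
|\phi(\psi)-\phi(\tilde\psi)-\phi(\Lambda)|\le CA_1\delta^2\rho^2e^{3t/2}+O(\rho),
\]
while $\phi(\Lambda)=\beta^2Ne^{2Ny}e^{-2iNx}\phi(\sigma(x))$. Integrating vertically, we find on $Z\cap M$
\[
|f_N-f_0-\mathbf d|\le CA_1\delta^2+o(1),\qquad \mathbf d=\mu(y)\,\Re\big(ie^{-2iNx}\phi(\sigma(x))\big),
\]
where $0\le\mu(y)\le\frac12$. The vector $\mathbf d$ has length at most $\delta$. It is orthogonal to $n(\sigma(x))$, and so to $\mathbf q(x)$. On $Z\cap M$ we also have $|f_0-f_*-\mathbf q(x)|\le\delta^2+o(1)$, and $|\mathbf q|\le d+\delta^2$. Pythagoras' theorem now gives (ii) on $Z\cap M$. Outside $Z$ we simply have $|f_N-f_*|\le d+o(1)$.

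To prove (iii), take a path from $p_0$ to $\partial M$. Up to its first point in $Z$, its $f_N$-length is at least $(1-o(1))$ times its $f_0$-length, and hence at least $\dist_{f_0}(p_0,\partial M)-o(1)$. Afterwards the path crosses the strip $-1/N\le y\le0$, which lies in $Z_1$. By \eqref{psi1}, this crossing has length at least
\[
\int_{-1/N}^0\tfrac14\delta Ne^{2Ny}\,dy=\tfrac18(1-e^{-2})\delta>\tfrac1{10}\delta.
\]
The last inequality is strict, so (iii) holds for large $N$. Proposition \ref{p:def} is proved.\qed

\section{The proofs of Theorems \ref{main} and \ref{CY}}\label{s:proof}

\begin{lemma}\label{l:stage}
Let $(f_0,V_0)$ be a solution pair near $M$. Let $L\subset M^\circ$ be compact, $p_0\in M^\circ$, $m\ge0$ and $\varepsilon,R>0$. Then there is a solution pair $(f,V)$ near $M$ such that
\[
\sup_M\big(|f-f_0|+|V-V_0|\big)<\varepsilon,\qquad\|f-f_0\|_{C^m(L)}<\varepsilon,\qquad\dist_f(p_0,\partial M)>R.
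\]
\end{lemma}

\begin{proof}
Put $Q=\sup_M|V_0|+1$ and $\delta_j=1/(j+j_0)$, and let $S_j=\delta_1^2+\dots+\delta_j^2$. Take $j_0$ so large that
\[
\delta_1\le\delta_*,\qquad \sqrt{S_\infty}+2C_*S_\infty<\min(1,\varepsilon).
\]
Apply Proposition \ref{p:def} repeatedly, with $\delta=\delta_j$ at the $j$-th step and always with $f_*=f_0$. By induction, the $j$-th pair satisfies
\[
|V_j-V_0|\le C_*S_j,\qquad|f_j-f_0|\le\sqrt{S_j}+C_*S_j.
\]
In particular the same $Q$ serves at every step. We can arrange that the $j$-th step changes the immersion by less than $2^{-j}\varepsilon$ in $C^m(L)$. The distance from $p_0$ to $\partial M$ grows by at least $\delta_j/10$ at that step. Since $\sum\delta_j=\infty$, finitely many steps suffice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CY}]
Complete $f_0$ to a solution pair $(f_0,V_0)$ by Lemma \ref{l:tan}, and fix $p_0\in M^\circ$. We construct solution pairs $(f_j,V_j)$ and compact domains $L_1\subset L_2\subset\cdots$ whose interiors exhaust $M^\circ$, with $L\cup\{p_0\}\subset L_1$.

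Given $(f_{j-1},V_{j-1})$ and $L_j$, apply Lemma \ref{l:stage} with $L_j$, with $m+j$ derivatives, and with $R=j$. Take the error at most $2^{-j}\varepsilon$, and so small that
\[
|df_j(X)|\ge(1-2^{-j-1})|df_{j-1}(X)|
\]
for all tangent vectors $X$ at points of $L_j$. Then take $L_{j+1}$ so large that $\dist_{f_j}(p_0,M\setminus L_{j+1})>j$.

The maps $f_j$ converge uniformly on $M$, and smoothly on compact subsets of $M^\circ$, to a map $f$ with the required approximation properties. On $L_{j+1}$ we have $|df(X)|\ge\frac12|df_j(X)|$. So $f|_{M^\circ}$ is an immersion, and every path from $p_0$ which leaves $L_{j+1}$ has length at least $j/2$. Hence $f|_{M^\circ}$ is complete. It is conformal and solves \eqref{eq}, so it is analytic. Finally, $|H-H_*|\le\sup_j\sup_M|V_j|<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The map $(x,y,s)\mapsto\alpha(x)+yW(x)+s\nu(x)$ is an analytic local diffeomorphism along $y=s=0$. In these coordinates, an immersion containing $\alpha$, with normal $\nu$ along it, is near the curve a graph $s=w(x,y)$, with $w=w_y=0$ on $y=0$.

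The mean curvature of the graph is affine in the second derivatives of $w$, and on $y=0$ the coefficient of $w_{yy}$ is $\frac12$. So the conditions $H=h$ and $H_y=h^W$ amount to prescribing $w_{yy}$ and $w_{yyy}$ on $y=0$, as analytic functions. A symmetric analytic function of $a,c$ is locally an analytic function of $H,K$, also at umbilics. Therefore $\Delta H=\Phi(a,c)$ is an analytic quasilinear elliptic equation of order four for $w$. On $y=0$ the coefficient of $w_{yyyy}$ is $\frac12$.

The Cauchy--Kovalevskaya theorem gives a unique analytic solution near each point of the curve, and by uniqueness these solutions patch together. By Morrey's theorem, every smooth solution is analytic.

(2) If $J$ is an interval, extend the data smoothly to a larger one. Approximate $\alpha,\nu,h,h^W$ by polynomials, or by trigonometric polynomials if $J$ is a circle. Project the new $\nu$ orthogonally to the new $\alpha'$ and normalize it. This gives analytic data as close to the given ones as we wish. Let $f_0$ be their solution from part (1), and give its domain the induced conformal structure.

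Choose a compact disc or annulus $M$ with analytic boundary, containing $J$ in its interior, and so thin that $f_0(M)$ lies in the $\varepsilon/2$-neighborhood of $\alpha(J)$. Apply Theorem \ref{CY} with a compact neighborhood $L$ of $J$, with $m+3$ derivatives, and with a sufficiently small error. Put $\Sigma=M^\circ$.

(3) Let $J=[0,1]$. As in (2), we may assume that the data are analytic on a neighborhood of $[-1,2]$. Replace $h$ by $h+\epsilon/(2-x)$, with $\epsilon>0$ small, and let $f_1$ be the solution along $(-1,2)$ given by part (1).

Suppose that a complete solution $f:\Sigma\to\R^3$ has the new data along $\gamma:J\to\Sigma$. By part (1), for $0<x<1$ the germ of $f$ at $\gamma(x)$ is a reparametrization of the germ of $f_1$ at $(x,0)$. Continue $\gamma$, as a lift of $\alpha$ with this property, to a maximal interval $(0,x_1)$ with $x_1\le2$. This curve has finite length, so it converges to a point $p\in\Sigma$ as $x\to x_1$.

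If $x_1<2$, then near $p$ and near $(x_1,0)$ the two surfaces are analytic graphs over a common tangent plane, and they agree on an open set. So they coincide and $\gamma$ continues further, which is a contradiction. Hence $x_1=2$. But then $H\circ\gamma$ is unbounded, although it converges to $H(p)$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Curvature lines and cylinders}
Let $\alpha$ be an analytic unit speed curve with curvature $\kappa\ne0$, torsion $\tau$, principal normal $\mathbf N$ and binormal $\mathbf B$. Put
\[
s(x)=a_0-\int_{x_0}^x\tau,\qquad\nu=-\sin s\,\mathbf N+\cos s\,\mathbf B.
\]
Then $\nu'$ is parallel to $\alpha'$. So $\alpha$ is a curvature line of the solution in Theorem \ref{main}(1), with $a=-\kappa\sin s$ and $c=2h-a$. The hypothesis $h+\kappa\sin s<0$ of \cite{JMN} says that $a>c$ along $\alpha$, and then curvature line coordinates exist near the curve. This recovers \cite[Theorem 1]{JMN}.

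For the cylindrical membranes over nonconvex curves discussed in \cite[Section 6]{JMN}, that theorem applies only between consecutive inflection points. Theorem \ref{main}(1) applies along the whole directrix.

\subsection{Complete membranes in a small ball}
Let $M$ be any compact bordered Riemann surface. By the theorem of Gunning and Narasimhan \cite{GN}, a neighborhood of $M$ admits a holomorphic immersion into $\C$. After scaling, it maps $M$ into an arbitrarily small disc. Compose it with a conformal parametrization of a local solution, and apply Theorem \ref{CY}. We conclude that, for all $k,c_0,\lambda,p$, \emph{the interior of every compact bordered Riemann surface is the conformal type of a complete solution of \eqref{shape} contained in an arbitrarily small ball.}

Similarly, remove a small disc from a closed equilibrium vesicle. By Theorem \ref{CY}, what remains is a uniform limit of complete noncompact solutions with the same physical parameters.

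\subsection{Constant mean curvature}
The construction also preserves the class of surfaces with $H=H_*$.

\begin{thm}\label{cmc}
If $f_0$ in Theorem \ref{CY} has constant mean curvature $H_*$, then $f|_{M^\circ}$ can be chosen with constant mean curvature $H_*$.
\end{thm}

\begin{proof}
Take $P=0$, and keep $V=0$ and $\chi=0$ throughout. Thus we delete the unknowns $\chi$ and $v$, the second equation of \eqref{sys}, and the periods of $\eta$. What remains is $\psi_{\bar z}=\frac12H_*|\psi|^2\psi^*$, together with the vanishing of the periods of $\theta$.

In Proposition \ref{p:lin}, the space $\Pi$ now consists of the real multiples of $\psi_0^*$. Step 2 reduces to the equation $\frac12\J w=\dot e_1$, which Malgrange's theorem solves. Steps 1, 3 and 4 are used only for $\dot\psi$ and $\dot f$. In Section \ref{s:def} we delete $g_2$ and $g_3$; the estimates for $\hat g_0$ and $\hat g_1$, and the proofs of (ii) and (iii), are unchanged. The two iterations in Section \ref{s:proof} then apply as they stand.
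\end{proof}

For $H_*=0$, Theorem \ref{cmc} is contained in \cite[Theorem 1.1]{ADFL}.

\end{document}
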